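\documentclass[11pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EO}{\mathcal{O}_{\epsilon}[G]}
\newcommand{\OG}{\mathcal{O}[G]}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{The Steinberg module and quantised function algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\EO$ be the quantised function algebra of a semisimple group $G$ at an
$\ell$th root of unity. Brown and Gordon found the representation type, the
blocks and the shape of the quiver of each of its finite dimensional factors
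$\EO(g)$, $g\in G$, and identified the factors over the fully Azumaya locus.
We give a short proof of these results. It rests on one observation: a certain
product of extremal matrix coefficients is non-zero in every $\EO(g)$.
Enriquez's description of the centre of $\EO$ is obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{I1}
Let $G$ be a simply-connected complex semisimple group of rank $r$, with $N$
positive roots, and let $\ep$ be a root of unity of good order $\ell$ (see
\ref{roots}). De Concini and Lyubashenko \cite{DL} proved that the quantised
function algebra $\EO$ is a finitely generated projective module over a central
copy of $\OG$. Each $g\in G$, with maximal ideal $\m_g\subset\OG$, therefore
gives a finite dimensional algebra
\[
\EO(g)=\EO/\m_g\EO .
\]
Its isomorphism class depends only on the double Bruhat cell
$X_{w_1,w_2}=B^+w_1B^+\cap B^-w_2B^-$ containing $g$. The simple
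$\EO(g)$-modules were described by De Concini and Procesi \cite{DP}. Gordon
\cite{Gor} found the representation type when $\ell$ exceeds the Coxeter number
and $\ell(w_1)+\ell(w_2)\neq 2N-2$. The wildness part of his result was later
recovered by Feldvoss and Witherspoon \cite{FW} from a criterion using support
varieties.

\subsection{}\label{I2}
Our aim is to give a simpler proof of the three principal results of Brown and
Gordon \cite[Theorems 3.3 and 4.5, Corollary 7.4]{BG}. To state them, let
$g\in X_{w_1,w_2}$, put $w=w_2^{-1}w_1$, let $s$ be the codimension of the fixed
space of $w$, and let
\[
\Sf=\{\,i : w_0w_1\text{ and }w_0w_2\text{ both fix the fundamental weight }
\varpi_i\,\}.
\]
A quiver is a \emph{multiply-edged Cayley graph} of a finite abelian group
$\Gamma$ if its vertex set is $\Gamma$, the number of arrows from $\gamma$ to
$\gamma+\delta$ is an integer $m_\delta$ independent of $\gamma$, and the
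$\delta$ with $m_\delta\neq0$ generate $\Gamma$.
\begin{itemize}
\item (Theorem \ref{azumaya}) If $g$ is fully Azumaya, that is, if
$\ell(w_1)+\ell(w_2)+s=2N$, then $\EO(g)$ is a direct sum of $\ell^{r-s}$ copies
of $\Mat_{\ell^N}\bigl(\C[X_1,\dots,X_s]/(X_1^\ell,\dots,X_s^\ell)\bigr)$.
\item (Theorem \ref{type}) $\EO(g)$ has finite representation type if
$\ell(w_1)+\ell(w_2)\geq 2N-1$. In all other cases it is wild.
\item (Theorem \ref{blocks}) $\EO(g)$ has $\ell^{|\Sf|}$ blocks. The quiver of
each is a multiply-edged Cayley graph of an explicit group isomorphic to
$(\Z/\ell\Z)^{r-s-|\Sf|}$.
\end{itemize}
In \cite[7.3, 7.4]{BG} the quiver is treated under the further assumption that
$\ell$ is prime to the order of $w$, which we shall not need. The parallel
results of \cite{BG} on quantised Borel algebras are not considered here.

\subsection{}\label{I3}
The proof runs as follows. The algebra $\EO$ contains well-known commuting
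normal elements $b_1,\dots,b_r,c_1,\dots,c_r$. We show in Proposition \ref{key}
that
\[
\omega=\prod_{i=1}^r(b_ic_i)^{\ell-1}\quad\text{is non-zero in $\EO(g)$ for
every $g\in G$.}
\]
The reason is that $\omega$ is a matrix coefficient of $L\otimes L^*$, where $L$
is the Steinberg module, and the small quantum group can move it to $1$.

The three theorems come from looking at divisors of $\omega$. Its central
divisors span a subalgebra of $\EO(g)$ of dimension $\ell^r$. A dimension count
then gives the first theorem, and lifting idempotents gives the third. When
$\ell(w_1)+\ell(w_2)\leq2N-2$, two of the $b_i,c_i$ are nilpotent in $\EO(g)$.
They generate a copy of the wild algebra $\C[X,Y]/(X^\ell,Y^\ell)$ which splits
off as a bimodule, and this gives the second.

\subsection{}\label{I4}
The proof in \cite{BG} is the only complete one known to us. It uses Enriquez's
theorem on the centre \cite{Enr}, the equality of the Azumaya and smooth loci
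\cite{BGl}, an analysis of the singularities of the centre, a structure theorem
from \cite{BG1} and M\"uller's theorem \cite{Mul}. For representation type it
also uses the results of \cite{Gor} on quantised Borel algebras, skew group
algebras, and Gei{\ss}'s theorem on degenerations \cite{Gei}. None of these is
assumed here, and neither is any result proved in \cite{BG}. We keep four of the
inputs of \cite{BG}: projectivity over $\OG$, the description of the simple
modules in \cite{DP}, and two general facts about wild algebras. To these we add
only basic properties of Lusztig's quantum group.

Several ideas are borrowed. The elements $b_i,c_i$ and the central monomials in
them are those of \cite{Enr} and \cite[Appendix]{DL}. The elementary
calculations with them in \ref{extremal}, \ref{central} and \ref{blocks} follow
\cite[3.3, 7.1--7.3]{BG}, and are given in full. Proposition \ref{key} is
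modelled on the construction of Frobenius splittings from the tensor square of
the Steinberg module; see \cite[Chapter 2]{BK}, and \cite{KL} for a quantum
version. Bimodule summands were used to detect wildness of quantum groups in
\cite{Cib} and \cite[4.2]{BG}, although with different subalgebras. Lemma
\ref{lift} is the standard argument for the case of M\"uller's theorem that we
require.

\subsection{}
Section 2 fixes notation and states the results we quote. Section 3 proves that
$\omega$ does not vanish. Sections 4, 5 and 6 prove the three theorems in turn.

\section{Notation and recollections}

\subsection{}\label{roots}
Let $B^\pm$ be opposite Borel subgroups of $G$, and let $W$ be the Weyl group,
with length function $\ell(\cdot)$ and longest element $w_0$. Let $P\supseteq Q$
be the weight and root lattices, with bases the fundamental weights $\varpi_i$
and the simple roots $\alpha_i$ respectively. The invariant form satisfies
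$(\varpi_i,\alpha_j)=\delta_{ij}d_i$, where the $d_i$ symmetrise the Cartan
matrix. Put $\rho=\sum_i\varpi_i$ and $Q_\ell=Q/\ell Q$.

As in \cite{BG}, $\ep$ is a primitive $\ell$th root of unity and $\ell>1$ is
\emph{good}: it is odd, and prime to the $d_i$ and to the coefficients of the
highest root of each simple factor. In particular the pairing
$P/\ell P\times Q_\ell\to\Z/\ell\Z$ is perfect. We fix a logarithm of $\ep$ in
order to define its rational powers.

From now on $g\in X_{w_1,w_2}$, and $w$, $s$, $\Sf$ are as in \ref{I2}. Thus the
lattice $P^w$ of weights fixed by $w$ has rank $r-s$. For $j=1,2$ put
\[
I_j=\{\,i: w_j\varpi_i\neq w_0\varpi_i\,\}.
\]
The stabiliser of $\varpi_i$ is generated by the simple reflections other than
the $i$th. Hence $I_j$ is the set of indices occurring in a reduced word for
$w_0w_j$, an element of length $N-\ell(w_j)$. The set $\Sf$ is the complement of
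$I_1\cup I_2$.

\subsection{}\label{lusztig}
Let $U$ be Lusztig's quantum group with divided powers at $\ep$, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Let $\uu$ be the Hopf subalgebra generated by the $E_i,F_i,K_i^{\pm1}$. The
quantum Frobenius map $\mathrm{Fr}:U\to U(\mathrm{Lie}\,G)$ restricts to the
counit on $\uu$. All $U$-modules written $M$, $M'$ or $L$ are finite dimensional
of type 1. For dominant $\lambda$, let $L(\lambda)$ be the simple module of
highest weight $\lambda$. Its lowest weight is $w_0\lambda$, and both these
weights have multiplicity one. We use the following facts; see
\cite[Section 7]{Lus1} or \cite[Section 11.2]{CP} for (a) and (b), and
\cite[Section 32.1]{Lus2} for (c).
\begin{itemize}
\item[(a)] $L(\ell\lambda)$ is the pullback along $\mathrm{Fr}$ of the simple
$G$-module of highest weight $\lambda$.
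\item[(b)] If $\lambda=\sum\lambda_i\varpi_i$ with $0\leq\lambda_i<\ell$, then
$L(\lambda)$ is a simple $\uu$-module.
\item[(c)] There are $U$-isomorphisms $\sigma:M'\otimes M\to M\otimes M'$ such
that, for $v',v$ of weights $\nu',\nu$,
\[
\sigma(v'\otimes v)\in\ep^{-(\nu',\nu)}\,v\otimes v'
+\sum_{\gamma>0}U^-_{-\gamma}v\otimes U^+_{\gamma}v' .
\]
\end{itemize}

\subsection{}\label{functions}
The algebra $\EO\subset U^*$ is spanned by the matrix coefficients
\[
[f,v]:x\longmapsto f(xv)\qquad(v\in M,\ f\in M^*),
\]
and $[f,v][f',v']=[f\otimes f',v\otimes v']$. The coefficients of pullbacks of
$G$-modules along $\mathrm{Fr}$ form the subalgebra $\OG$.

\begin{thm}[{\cite[Theorems 6.4 and 7.2]{DL}}]
$\OG$ is central in $\EO$, and $\EO$ is a projective $\OG$-module of rank
$\ell^{2N+r}$.
\end{thm}

Say that $[f,v]$ has \emph{weight} $(\mu,\nu)$ if $v\in M_\nu$ and $f$ vanishes
on every weight space except $M_\mu$. This grades $\EO$ by the pairs $(\mu,\nu)$
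with $\mu-\nu\in Q$. The weights occurring in $\OG$ are $\ell$ times such pairs.
We shall use two consequences.

First, define the \emph{degree} of an element of weight $(\mu,\nu)$ to be
$\nu-w_0\mu\in Q_\ell$. Then $\EO$ is a $Q_\ell$-graded algebra with $\OG$ in
degree $0$, so $\EO(g)$ is $Q_\ell$-graded too.

Secondly, for $\beta\in Q_\ell$, the right winding automorphism $\tau_\beta$
multiplies elements of weight $(\mu,\nu)$ by $\ep^{(\beta,\nu)}$. It fixes $\OG$
pointwise, so $Q_\ell$ acts on $\EO(g)$ and, by twisting, on its modules.

\subsection{}\label{simples}
We next recall the description of the simple modules.

\begin{thm}[{\cite[Section 4]{DP}}]
(i) Each simple $\EO(g)$-module has dimension
$\ell^{(\ell(w_1)+\ell(w_2)+s)/2}$.

(ii) $Q_\ell$ permutes the isomorphism classes of simple $\EO(g)$-modules
transitively, with stabiliser
\[
H_0=\{\beta\in Q_\ell:(\beta,P^w)\subseteq\ell\Z\}.
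\]
\end{thm}

For left winding automorphisms the lattice $P^w$ is replaced by $w_1P^w$, which
is the lattice displayed in \cite[2.11]{BG}. The antipode converts each version
of (ii) into the other. Since $P^w$ is a direct summand of $P$, we have
$Q_\ell/H_0\cong(\Z/\ell\Z)^{r-s}$.

\subsection{}\label{wild}
Finally, we need two facts about finite dimensional $\C$-algebras.
\begin{itemize}
\item[(a)] $\C[X,Y]/(X^n,Y^n)$ is wild for $n\geq3$ \cite[1.1(c), 1.2]{Rin}.
\item[(b)] If a wild subalgebra $\Lambda$ of $A$ is a direct summand of $A$ as a
$\Lambda$-bimodule, then $A$ is wild \cite[Proposition 2]{BD}.
\end{itemize}

\section{Extremal matrix coefficients}

\subsection{}\label{extremal}
Let $\lambda$ be dominant. Choose non-zero vectors $v_\lambda\in L(\lambda)$ of
highest weight $\lambda$ and $v'_\lambda\in L(\lambda)^*$ of lowest weight
$-\lambda$. Choose non-zero functionals $f_\lambda$ on $L(\lambda)$ and
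$f'_\lambda$ on $L(\lambda)^*$, supported on the opposite extreme weights
$w_0\lambda$ and $-w_0\lambda$. Put
\[
b_\lambda=[f_\lambda,v_\lambda],\qquad c_\lambda=[f'_\lambda,v'_\lambda],\qquad
b_i=b_{\varpi_i},\qquad c_i=c_{\varpi_i}.
\]
These elements have degree $0$. The next lemma is well known (compare
\cite[Appendix]{DL} and \cite[7.2]{BG}).

\begin{lem}
(i) $b_\lambda b_\mu\in\C^*b_{\lambda+\mu}$ and
$c_\lambda c_\mu\in\C^*c_{\lambda+\mu}$.

(ii) If $a\in\EO$ has degree $\gamma$, then $ab_i=\ep^{(\varpi_i,\gamma)}b_ia$
and $ac_i=\ep^{(\varpi_i,\gamma)}c_ia$. In particular
$b_1,\dots,b_r,c_1,\dots,c_r$ commute with each other.

(iii) $B_i=b_i^\ell$ and $C_i=c_i^\ell$ lie in $\OG$. Moreover $B_i(g)=0$ if and
only if $i\in I_1$, and $C_i(g)=0$ if and only if $i\in I_2$.
\end{lem}

\begin{proof}
(i) The submodule $M$ of $L(\lambda)\otimes L(\mu)$ generated by
$v_\lambda\otimes v_\mu$ maps onto $L(\lambda+\mu)$. The weight
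$w_0(\lambda+\mu)$ has multiplicity one both in the tensor product and in
$L(\lambda+\mu)$. So $f_\lambda\otimes f_\mu$ is non-zero on $M$ and factors
through a multiple of $f_{\lambda+\mu}$. The same argument with lowest weight
vectors deals with $c_\lambda c_\mu$.

(ii) Write $\lambda=\varpi_i$, and let $a=[f,v]$ have weight $(\mu,\nu)$. For
$\gamma>0$, the space $U^+_\gamma$ kills $v_\lambda$, and $f_\lambda$ kills
$U^+_\gamma L(\lambda)$. Hence \ref{lusztig}(c) gives
\[
\sigma(v_\lambda\otimes v)=\ep^{-(\lambda,\nu)}v\otimes v_\lambda,\qquad
(f\otimes f_\lambda)\circ\sigma=\ep^{-(w_0\lambda,\mu)}f_\lambda\otimes f .
\]
As $\sigma$ is $U$-linear, $\ep^{-(\lambda,\nu)}ab_i=\ep^{-(w_0\lambda,\mu)}b_ia$.
In the same way
\[
\sigma(v\otimes v'_\lambda)=\ep^{(\lambda,\nu)}v'_\lambda\otimes v,\qquad
(f'_\lambda\otimes f)\circ\sigma=\ep^{(w_0\lambda,\mu)}f\otimes f'_\lambda ,
\]
so $\ep^{(\lambda,\nu)}c_ia=\ep^{(w_0\lambda,\mu)}ac_i$. These are the required
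relations.

(iii) By (i) and \ref{lusztig}(a), $B_i$ is the function $g\mapsto f(gv)$, where
$v$ is a highest weight vector of the $i$th fundamental $G$-module and $f\neq0$
is supported on its lowest weight $w_0\varpi_i$. For $g\in B^+w_1B^+$, the vector
$gv$ is a non-zero vector of weight $w_1\varpi_i$ plus terms of higher weight. So
$B_i(g)\neq0$ exactly when $w_1\varpi_i=w_0\varpi_i$. For $C_i$, use the dual
module and $g\in B^-w_2B^-$.
\end{proof}

\subsection{}\label{key}
We come to the observation on which the rest of the paper depends.

\begin{prop}
For every $g\in G$, the element $\omega=\prod_i(b_ic_i)^{\ell-1}$ has non-zero
image in $\EO(g)$. Hence so does every monomial in the $b_i$ and $c_i$ whose
exponents are all less than $\ell$.
\end{prop}

\begin{proof}
The rule $x\cdot[f,v]=[f,xv]$ makes $\EO$ a $U$-module algebra. The Hopf
subalgebra $\uu$ acts on $\OG$ by the counit, so its action on $\EO$ is
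$\OG$-linear. Thus $\m_g\EO$ is a $\uu$-submodule which does not contain $1$, and
it is enough to show that $1\in\uu\cdot\omega$.

Let $\lambda=(\ell-1)\rho$ and $L=L(\lambda)$. By Lemma \ref{extremal}, $\omega$
is a non-zero multiple of the matrix coefficient
\[
b_\lambda c_\lambda=[f_\lambda\otimes f'_\lambda,\ v_\lambda\otimes v'_\lambda]
\]
of $L\otimes L^*$. We claim that $M=\uu(v_\lambda\otimes v'_\lambda)$ is the whole
of $L\otimes L^*$. By \ref{lusztig}(b), $L$ and $L^*$ are simple over $\uu$. So
$L$ is generated from $v_\lambda$ by the $F_i$, and $L^*$ is generated from
$v'_\lambda$ by the $E_i$. Since
$E_i(v_\lambda\otimes n)=K_iv_\lambda\otimes E_in$, we have
$v_\lambda\otimes L^*\subseteq M$. If $m\otimes L^*\subseteq M$, then
$F_im\otimes L^*\subseteq M$, because
\[
F_im\otimes K_i^{-1}n=F_i(m\otimes n)-m\otimes F_in .
\]
The claim follows.

In particular $M$ contains the $U$-invariant vector $t=\sum_je_j\otimes e_j^*$,
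where $\{e_j\}$ is a basis of weight vectors of $L$. Therefore $\uu\cdot\omega$
contains
\[
[f_\lambda\otimes f'_\lambda,t]
=\Bigl(\sum_jf_\lambda(e_j)f'_\lambda(e_j^*)\Bigr)\,1 .
\]
Exactly one term of this sum is non-zero, namely that in which $e_j$ has weight
$w_0\lambda$. So $1\in\uu\cdot\omega$. The monomials in the statement divide
$\omega$, so they are non-zero as well.
\end{proof}

\subsection{}\label{central}
For $k=(k_1,\dots,k_r)$ with $0\leq k_i<\ell$, put
\[
y_k=\prod_{i\,:\,k_i\neq0}b_i^{k_i}c_i^{\ell-k_i}.
\]
These $\ell^r$ elements are central, by Lemma \ref{extremal}(ii). Let $Z_g$ be the
span of their images in $\EO(g)$. Let $Z_{g,i}$ be the span of the images of $1$
and the $b_i^{j}c_i^{\ell-j}$, $0<j<\ell$. Since $b_i^\ell$ and $c_i^\ell$ are
scalars in $\EO(g)$, both $Z_{g,i}$ and $Z_g$ are subalgebras.

\begin{cor}
The $y_k$ are linearly independent in $\EO(g)$, so
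$Z_g\cong Z_{g,1}\otimes\dots\otimes Z_{g,r}$ has dimension $\ell^r$. Moreover:

(i) if $i\in\Sf$, then $Z_{g,i}\cong\C^\ell$, and it is generated by the unit
$z_i=b_ic_i^{-1}$;

(ii) if $i$ lies in exactly one of $I_1,I_2$, then $Z_{g,i}\cong\C[X]/(X^\ell)$;

(iii) if $i\in I_1\cap I_2$, then $Z_{g,i}$ is local.
\end{cor}

\begin{proof}
Each $y_k$ is non-zero in $\EO(g)$ by Proposition \ref{key}. It is an eigenvector
for $Q_\ell$, since
\[
\tau_\beta(y_k)=\ep^{2\sum_ik_i(\beta,\varpi_i)}\,y_k .
\]
As $2d_i$ is prime to $\ell$, distinct $k$ give distinct characters. This proves
linear independence.

Now apply Lemma \ref{extremal}(iii). If $C_i(g)\neq0$, then $c_i$ is invertible in
$\EO(g)$ and $b_i^jc_i^{\ell-j}=C_i(g)z_i^j$, where $z_i=b_ic_i^{-1}$. Hence
\[
Z_{g,i}\cong\C[X]/\bigl(X^\ell-B_i(g)/C_i(g)\bigr).
\]
The case $B_i(g)\neq0$ is symmetrical, so (i) and (ii) hold. In case (iii) the
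elements $b_i^jc_i^{\ell-j}$ are nilpotent.
\end{proof}

\section{The Azumaya locus and the centre}

\subsection{}\label{azumaya}
Over the fully Azumaya locus, counting dimensions shows that $Z_g$ is the whole
centre.

\begin{thm}
Suppose that $\ell(w_1)+\ell(w_2)+s=2N$. Then $Z_g$ is the centre of $\EO(g)$, and
\[
\EO(g)\cong\Mat_{\ell^N}(Z_g)\cong\bigoplus_1^{\ell^{r-s}}\Mat_{\ell^N}
\left(\frac{\C[X_1,\dots,X_s]}{(X_1^\ell,\dots,X_s^\ell)}\right).
\]
\end{thm}

\begin{proof}
Put $n=\ell^N$. By Theorem \ref{simples}(i), $\EO(g)$ modulo its radical is a
product of copies of $\Mat_n(\C)$, so it contains a diagonal copy of
$\Mat_n(\C)$. By Wedderburn's principal theorem this lifts to a unital subalgebra
of $\EO(g)$. Multiplication now gives an algebra map
\[
\Mat_n(Z_g)=\Mat_n(\C)\otimes Z_g\longrightarrow\EO(g).
\]
It is injective, because every non-zero ideal of $\Mat_n(Z_g)$ meets $Z_g$
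non-trivially. Both sides have dimension $\ell^{2N+r}$, so it is an isomorphism.

It remains to identify $Z_g$. Since $w$ fixes $\varpi_i$ for all $i\in\Sf$,
\[
s\leq|I_1\cup I_2|\leq|I_1|+|I_2|\leq(N-\ell(w_1))+(N-\ell(w_2))=s .
\]
So $I_1$ and $I_2$ are disjoint and their union has $s$ elements. By Corollary
\ref{central}, $Z_g$ is the tensor product of $s$ copies of $\C[X]/(X^\ell)$ and
$r-s$ copies of $\C^\ell$.
\end{proof}

\subsection{}\label{centre}
We deduce the theorem of Enriquez \cite{Enr}, \cite[Appendix]{DL}, in the
following form.

\begin{cor}
The centre of $\EO$ is a free $\OG$-module with basis $\{y_k\}$. In particular,
its image in $\EO(g)$ is $Z_g$ for every $g\in G$.
\end{cor}

\begin{proof}
Let $Z'=\sum_k\OG y_k$. The $y_k$ are linearly independent in every fibre of the
projective module $\EO$. Hence they are a basis of $Z'$, and $\EO/Z'$ is
projective. Let $z\in\EO$ be central. Theorem \ref{azumaya} applies to every $g$
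in the dense open cell $X_{w_0,w_0}$, and shows that $z$ maps into $Z_g$ there.
Thus the class of $z$ in $\EO/Z'$ is a section of a vector bundle on $G$ which
vanishes on a dense set. It is therefore zero.
\end{proof}

\section{Representation type}

\subsection{}\label{type}
The wild algebras can all be treated at once, using only \ref{extremal},
\ref{key} and the facts in \ref{wild}.

\begin{thm}
(i) If $\ell(w_1)+\ell(w_2)\geq2N-1$, then $\EO(g)$ has finite representation
type.

(ii) If $\ell(w_1)+\ell(w_2)\leq2N-2$, then $\EO(g)$ is wild.
\end{thm}

\begin{proof}
(i) Either $w_1=w_2=w_0$ and $s=0$, or $\ell(w_1)+\ell(w_2)=2N-1$, $w$ is a simple
reflection and $s=1$. By Theorem \ref{azumaya}, $\EO(g)$ is a direct sum of matrix
algebras over $\C$ or over $\C[X]/(X^\ell)$.

(ii) Write $A=\EO(g)$. Either $w_0w_1$ and $w_0w_2$ are both non-trivial, or one
of them has length at least two. So $|I_1|+|I_2|\geq2$, and we may choose two
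members $x,y$ of the list
\[
b_i\ \ (i\in I_1),\qquad c_j\ \ (j\in I_2).
\]
In $A$ they commute and satisfy $x^\ell=y^\ell=0$, by Lemma \ref{extremal}. By
Proposition \ref{key}, $x^{\ell-1}y^{\ell-1}\neq0$. Every non-zero ideal of
\[
\Lambda=\C[X,Y]/(X^\ell,Y^\ell)
\]
contains $X^{\ell-1}Y^{\ell-1}$. Hence $X\mapsto x$, $Y\mapsto y$ embeds $\Lambda$
in $A$.

Let $A=\bigoplus_{\gamma\in Q_\ell}A_\gamma$ be the grading by degree. By Lemma
\ref{extremal}(ii), $\Lambda$ lies in the centre of $A_0$. Since $\Lambda$ is
self-injective, $A_0=\Lambda\oplus M$ for some left $\Lambda$-submodule $M$. As
$\Lambda$ is central in $A_0$, this $M$ is a sub-bimodule. Thus
\[
A=\Lambda\oplus M\oplus\bigoplus_{\gamma\neq0}A_\gamma
\]
as $\Lambda$-bimodules. Since $\ell\geq3$, \ref{wild}(a) and (b) show that $A$ is
wild.
\end{proof}

\section{Blocks and quivers}

\subsection{}\label{lift}
For an arbitrary $g$, the algebra $Z_g$ still detects the blocks.

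\begin{lem}
Every central idempotent of $\EO(g)$ lies in $Z_g$.
\end{lem}

\begin{proof}
Let $D$ be the completion of $\OG$ at $\m_g$, and let $R=D\otimes_{\OG}\EO$. This
is a finite $D$-algebra with $R/\m_gR=\EO(g)$, so a central idempotent of
$\EO(g)$ lifts to an idempotent $e\in R$. We have $eR(1-e)\subseteq\m_gR$, and
hence $eR(1-e)=\m_g\,eR(1-e)$. By Nakayama's lemma $eR(1-e)=0$. Likewise
$(1-e)Re=0$, so $e$ is central.

The centre of $\EO$ is the kernel of the $\OG$-linear map $\EO\to\EO^{\oplus m}$
which takes commutators with $m$ module generators. As $D$ is flat over $\OG$,
it follows that $Z(R)=D\otimes_{\OG}Z(\EO)$. By Corollary \ref{centre}, $e$ maps
into $Z_g$.
\end{proof}

\subsection{}\label{blocks}
Let $H$ be the subgroup of $Q_\ell$ generated by the $\alpha_i$ with
$i\notin\Sf$, and let $H_0$ be as in \ref{simples}.

\begin{thm}
(i) $\EO(g)$ has $\ell^{|\Sf|}$ blocks. The group $Q_\ell$ permutes them
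transitively, with stabiliser $H$.

(ii) We have $H_0\subseteq H$, and
$\Gamma=H/H_0\cong(\Z/\ell\Z)^{r-s-|\Sf|}$. Each block has $|\Gamma|$ simple
modules, and its quiver is a multiply-edged Cayley graph of $\Gamma$.
\end{thm}

\begin{proof}
(i) By Lemma \ref{lift}, the blocks correspond to the primitive idempotents of
$Z_g$. By Corollary \ref{central}, $Z_g$ is the tensor product of a local algebra
with the algebras $\C[z_i]\cong\C^\ell$, $i\in\Sf$. So the blocks are labelled by
the tuples $(\xi_i)_{i\in\Sf}$ with $\xi_i^\ell=B_i(g)/C_i(g)$, where $\xi_i$ is
the scalar by which $z_i$ acts. For $\beta=\sum_jn_j\alpha_j$ we have
$\tau_\beta(z_i)=\ep^{2d_in_i}z_i$. Since $2d_i$ is prime to $\ell$, this proves
(i).

(ii) An automorphism which fixes a simple module fixes its block, so
$H_0\subseteq H$. The group $\Gamma$ is the kernel of the surjection
$Q_\ell/H_0\to Q_\ell/H$ between free $\Z/\ell\Z$-modules of ranks $r-s$ and
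$|\Sf|$. It is therefore free of rank $r-s-|\Sf|$.

Fix a simple module $S$. By (i) and Theorem \ref{simples}(ii), the simple modules
in its block are the twists ${}^\gamma S$, one for each $\gamma\in\Gamma$.
Twisting is an autoequivalence, so the number of arrows from $\gamma$ to
$\gamma+\delta$ is
\[
\dim\mathrm{Ext}^1({}^\gamma S,{}^{\gamma+\delta}S)
=\dim\mathrm{Ext}^1(S,{}^\delta S)=:m_\delta .
\]
The quiver of a block is connected, so the $\delta$ with $m_\delta\neq0$ generate
$\Gamma$.
\end{proof}

\begin{rem}
Suppose that $\ell$ is prime to the order of $w$. Averaging over
$\langle w\rangle$ shows that $Q_\ell=Q_\ell^w\oplus(1-w)Q_\ell$, and that $P^w$
maps onto $(P/\ell P)^w$. The annihilator of $(P/\ell P)^w$ is $(1-w)Q_\ell$, so
$H_0=(1-w)Q_\ell$. Hence $\Gamma\cong H\cap Q_\ell^w$. This is the group
$N(w_1,w_2)$ in terms of which \cite[Corollary 7.4]{BG} is stated.
\end{rem}

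\subsection{Example}
Let $G=SL_2(\C)$. Up to scalars, $B_1$ and $C_1$ are the two off-diagonal matrix
entries. If neither vanishes at $g$, then $\EO(g)$ is a direct sum of $\ell$
copies of $\Mat_\ell(\C)$. If exactly one vanishes, then
$\EO(g)\cong\Mat_\ell(\C[X]/(X^\ell))$. If both vanish, then $\EO(g)$ is a single
wild block with $\ell$ simple modules, and the subalgebra $\Lambda$ of
\ref{type} is generated by $b_1$ and $c_1$.

\end{document}
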